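\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kk}[1]{|#1\rangle\!\rangle}
\newcommand{\bb}[1]{\langle\!\langle #1|}
\begin{document}
\title{Secure communication with choice of measurement at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The choice of a nonselective measurement can carry a signal. The known secure versions of this scheme have been analysed only for particular attacks or at zero error. We give a protocol in which the sender never reads an outcome, and prove that it is composably secure against general attacks, at finite length and in the presence of noise. For measurements with $k$ outcomes of equal rank in dimension $d$, its noiseless key rate is $(1-1/k)\log_2[(d^2-1)/(k-1)]$. No adaptive protocol does better, even if secrecy is not required. For measurements in a basis, this is exactly the rate of the original insecure scheme. Degenerate measurements nearly double it: the capacity of all projective measurements is $\log_2[d^2/(2e\ln d)]+o(1)$, with or without secrecy.
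\end{abstract}
\maketitle

\section{Introduction}
A quantum measurement changes the state even when nobody looks at the result. Kalev, Mann and Revzen \cite{KMR} turned this into a way of signalling. Alice sends half of an entangled pair to Bob, who measures it in one of $d+1$ mutually unbiased bases and returns it. Alice learns his basis with probability $1-1/d$. The scheme thus carries $(1-1/d)\log(d+1)$ bits per qudit, but it is not secure. (Logarithms are to base 2.)

Xie and Wang \cite{XW} proposed a secure version, in which Bob reads part of the outcome. They argued its security against two kinds of attack, guessed that outcomes are indispensable, and left open how to set the abort threshold in noise. Assad and Kalev \cite{AK} gave two more protocols. Their second one needs no outcomes and was analysed against an intercept-resend attack, with general attacks and noise left open. Liu et al.\ \cite{Liu} gave a protocol without outcomes and proved it secure in the zero-error case. To our knowledge, no protocol of this kind has been proved secure against general attacks at a nonzero error rate, and the best possible rate has not been determined.

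We settle both points. Our protocol uses no outcomes, tolerates noise, and on a noiseless line attains the capacity of the corresponding insecure task. We also find that measuring in a basis is far from optimal. It gives less than $\log d$ bits per qudit, while coarser measurements give $2\log d-\log\log d-O(1)$ secret bits, close to the rate of superdense coding.

Several ideas come from earlier work. Protecting a two-way line by operations that Eve cannot copy appears in Refs.~\cite{CDP,Bisio}, as well as in Ref.~\cite{AK}. Purifying the encoding of a two-way protocol is the method of Beaudry et al.\ \cite{Beaudry}, and our entropy estimate follows Bouman and Fehr \cite{BF}. The converse uses channel simulation, as in quantum reading \cite{DW}, and the test of Tyagi and Watanabe \cite{TW}. The main new ingredients are an operator inequality that certifies secrecy without Bob's outcomes (Lemma 2) and the matching bounds on the rate.

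Section II fixes the model and states the capacities. Section III gives the protocol and its security proof. Section IV computes its rate in noise, Section V proves optimality, and Section VI concludes.

\section{A review of nonselective measurement}
For each qudit that he receives, Bob chooses a projective measurement $P=\{P_m\}$ on $\mathbb C^d$, applies
\begin{equation}
\mathcal N_P(\rho)=\sum_m P_m\rho P_m ,
\end{equation}
and returns the qudit. This is his only quantum operation. The outcome stays unread inside his laboratory. Alice may use any adaptive strategy and any finite quantum memory.

The \emph{message capacity} is the largest number of bits per measurement that Bob can send with vanishing error over a noiseless line, with no classical channel and no secrecy.

For the \emph{key capacity}, the parties also have an authenticated two-way public channel, and Eve controls the quantum line. She may store, replace and jointly process all qudits, and feed Bob any qudits in any order. A protocol is $\varepsilon$-secure \cite{PR} if the following two numbers add up to at most $\varepsilon$ for every attack. The first is the probability of accepting unequal keys. The second is the trace distance between the accepted part of the final state and one in which Bob's key is uniform and independent of Eve. The key capacity is the largest rate at which both $\varepsilon$ and the abort probability on an undisturbed line tend to zero. The key can then protect a message by the one-time pad.

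Let $k\ge2$ divide $d$. We call $P$ \emph{balanced} if it has $k$ outcomes, each of rank $d/k$. The case $k=d$ is a measurement in a basis. Put
\begin{equation}
\theta=1-\frac1k,\qquad D=d^2-1,\qquad \Lambda=\frac{D}{k-1},\qquad \mu=\frac{4k}{d^2}\le2 .
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{For balanced $k$-outcome measurements, the key capacity and the message capacity both equal
\begin{equation}
C=\theta\log\Lambda=\Big(1-\frac1k\Big)\log\frac{d^2-1}{k-1}.
\end{equation}
At any higher rate the error tends to one exponentially fast.}

\medskip\noindent\textbf{Theorem 2.} \emph{If Bob may use all projective measurements, both capacities equal $\log[d^2/(2e\ln d)]+o(1)$ as $d\to\infty$.}

\medskip
For $k=d$, Theorem 1 gives the rate of Ref.~\cite{KMR}, now secretly and in every dimension. For $d=16$ that rate is $3.83$ bits, whereas $k=4$ gives $4.81$ bits.

Let $|\Phi\rangle=d^{-1/2}\sum_i|ii\rangle$ and $\Phi=|\Phi\rangle\langle\Phi|$. We identify a matrix $Y$ with the two-qudit vector $\kk{Y}=(1\otimes Y)|\Phi\rangle$, so that $\bb{Y}Y'\rangle\!\rangle=\tr(Y^\dagger Y')/d$. The traceless matrices form a space $\mathcal H_0$ of dimension $D$, with projector $1-\Phi$. The Weyl (generalized Pauli) operators $W_g$, $g\in\mathbb Z_d^2$, with $W_0=1$, give an orthonormal Bell basis $\kk{W_g}$.

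For balanced $P$, let $U_P=\sum_{m=0}^{k-1}\omega^mP_m$ with $\omega=e^{2\pi i/k}$. Then
\begin{equation}\label{mix}
\mathcal N_P(\rho)=\frac1k\sum_{j=0}^{k-1}U_P^j\rho\,U_P^{-j}.
\end{equation}
The vectors $\kk{U_P^j}$ are orthonormal. Define the projectors
\begin{equation}
Q_P=\sum_{j=1}^{k-1}\kk{U_P^j}\bb{U_P^j},\qquad Q_P^\perp=1-\Phi-Q_P .
\end{equation}
Bob's measurement turns $\Phi$ into $J_P=(\Phi+Q_P)/k$. Conjugation by unitaries acts irreducibly on $\mathcal H_0$, so for Haar random $P$ Schur's lemma gives
\begin{equation}\label{iso}
\E\,Q_P=(1-\Phi)/\Lambda .
\end{equation}

A \emph{key list} is a finite list of $N$ balanced measurements whose uniform average satisfies Eq.~(\ref{iso}). A \emph{test list} is a finite list whose uniform average of $Q_P\otimes Q_P$ equals the Haar average; it then satisfies Eq.~(\ref{iso}) too. Both exist for all $d$ and $k$, because the mean of a continuous vector-valued function on the connected group $U(d)$ equals its uniform average over some finite set \cite{SZ}. For prime $d=k$, the $d+1$ bases of Ref.~\cite{KMR} form a key list.

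\section{Secure communication protocol}
The bases of Ref.~\cite{KMR} alone cannot give any key, whatever Alice does. For them, each $U_P^j$ is a Weyl operator up to a phase. As in the attack of Refs.~\cite{XW,AK}, Eve holds back Alice's qudit and sends Bob half of her own pair. A Bell measurement then tells her one operator $U_P^j$, with $j$ uniform, and she applies it to Alice's qudit. By Eq.~(\ref{mix}), she reproduces $\mathcal N_P$ exactly. Given her record and the public messages, the data of Alice and Bob are independent.

We therefore let Bob occasionally draw his measurement from a test list. Fix positive integers $t,L,s,v,\ell$ and a threshold $w\le\theta$, and put $n=tL$. The protocol has six steps.
\begin{enumerate}
\item Alice prepares $t(L+1)$ copies of $\Phi$ and sends one qudit of each to Bob.
\item Bob divides the rounds into $t$ blocks of $L+1$. In each block he secretly picks one test round uniformly. He measures every qudit nonselectively and returns it. His settings are independent and uniform, from the test list in test rounds and from the key list in the other $n$ rounds. The latter choices form a string $X\in\{1,\dots,N\}^n$.
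\item When Bob has finished and Alice confirms that she holds all the qudits, Bob announces the test rounds and their settings.
\item Alice measures each test pair with $\{\Phi,Q_P,Q_P^\perp\}$ and gives these outcomes the scores $0,1,-\mu$. They abort if the mean score is below $w$.
\item Bob sends an $s$-bit function of $X$. Alice uses it and her remaining pairs to estimate $X$. They compare $v$-bit two-universal hashes of their strings and abort if these differ.
\item They apply a random two-universal hash to obtain $\ell$ key bits.
\end{enumerate}

Let $h$ be the binary entropy and $\bar h(x)=h(\min\{x,1/2\})$.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $\nu>0$, $\beta=\theta-w+2\nu$, and
\begin{equation}
H=n\Big[\log N-\beta\log\Lambda-(\theta+\nu)\,\bar h\Big(\frac{\beta}{\theta+\nu}\Big)\Big].
\end{equation}
If $\ell\le H-s-3v$, the protocol is $\varepsilon$-secure against all attacks, with $\varepsilon=3e^{-t\nu^2/16}+2^{1-v}$.}

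\medskip
For the proof we first postpone Bob's choice. Give him a register $R$ with basis $|g\rangle$, $g\in\mathbb Z_d^2$, and let him apply in every round the same isometry
\begin{equation}\label{virt}
\mathcal V=\sum_g\sqrt{q_g}\,|g\rangle_R\otimes W_g,\qquad q_0=\frac1k,\qquad q_g=\frac1{k\Lambda}\quad(g\ne0).
\end{equation}
Let $\bar Q_P$ be the operator on $R$ whose matrix is the complex conjugate of that of $Q_P$ in the Bell basis. For a list of length $N'$, Eq.~(\ref{iso}) shows that
\begin{equation}\label{povm}
M_P=\frac1{N'}\big(|0\rangle\langle0|+\Lambda\bar Q_P\big)
\end{equation}
is a POVM on $R$. If $Y=\sum_gy_gW_g$ is traceless and $|\bar Y\rangle=\sum_g\bar y_g|g\rangle$, then $\langle\bar Y|\mathcal V=Y/\sqrt{k\Lambda}$. Hence, by Eq.~(\ref{mix}),
\begin{equation}
\tr_R\big[M_P\,\mathcal V\rho\mathcal V^\dagger\big]=\mathcal N_P(\rho)/N'.
\end{equation}
So applying $\mathcal V$ and measuring $R$ is equivalent to choosing $P$ and applying $\mathcal N_P$. Eve never touches $R$, so the test rounds can be chosen, and $R$ measured, after all qudits have been delivered. Any attack then just prepares some joint state of Eve's system $E$ and the systems $R_iA_i$, where $A_i$ is Alice's $i$th pair.

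The expected score of a test round is the expectation of
\begin{equation}
\Omega=\E\,\big(|0\rangle\langle0|+\Lambda\bar Q_P\big)\otimes\big(Q_P-\mu Q_P^\perp\big)
\end{equation}
on $RA$. We shall compare it with the rank-one projector
\begin{equation}
G=|\Gamma\rangle\langle\Gamma|,\qquad|\Gamma\rangle=D^{-1/2}\sum_{g\ne0}|g\rangle_R\kk{W_g}_A .
\end{equation}
Below, $\|\cdot\|$ of an operator on $\mathcal H_0$ is the Hilbert--Schmidt norm.

\medskip\noindent\textbf{Lemma 1.} \emph{For every traceless operator $T$ on $\mathcal H_0$, the average over a test list satisfies}
\begin{equation}
\E\|Q_PTQ_P\|^2\le\mu\,\E\|Q_P^\perp TQ_P\|^2 .
\end{equation}

\noindent\emph{Proof.} Both sides are linear in $\E\,Q_P\otimes Q_P$ and $\E\,Q_P$, so we may use the Haar measure. Fix one balanced $P$, and write $Q=Q_P$ and $Q^\perp=Q_P^\perp$. For $U\in U(d)$ let $\mathrm{Ad}_U(Y)=UYU^\dagger$, and put
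\[
T_U=\mathrm{Ad}_U^{-1}\,T\,\mathrm{Ad}_U,\qquad f(U)=QT_UQ .
\]
The left side of the claim is $\E\|f\|^2$. Schur's lemma and $\tr T=0$ give $\E f=0$.

Let $F_a$ be a basis of the Hermitian matrices with $\tr F_aF_b=\delta_{ab}$. Let $\partial_af(U)$ be the derivative of $f(Ue^{iuF_a})$ at $u=0$. The entries of $f$ are polynomials in $U$ and $\bar U$, and do not depend on the global phase of $U$. They are therefore finite sums of matrix elements of irreducible representations whose highest weights $\lambda_1\ge\dots\ge\lambda_d$ sum to zero. The trivial representation is absent since $\E f=0$, so $\lambda_1\ge1$ and $\lambda_d\le-1$. On such a matrix element, $-\sum_a\partial_a^2$ acts as the Casimir eigenvalue
\[
\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)\ge2+(d-1)(\lambda_1-\lambda_d)\ge2d .
\]
Orthogonality of the representations and integration by parts give
\begin{equation}\label{poinc}
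2d\;\E\|f\|^2\le\sum_a\E\|\partial_af\|^2 .
\end{equation}

The map $\hat F_a(Y)=[F_a,Y]$ is a Hermitian operator on $\mathcal H_0$, and $\partial_af=iQ(T_U\hat F_a-\hat F_aT_U)Q$. With $\Xi=\sum_a\hat F_aQ\hat F_a$ we get
\begin{equation}\label{grad}
\sum_a\|\partial_af\|^2\le2\tr\big(QT_U\Xi T_U^\dagger Q\big)+2\tr\big(QT_U^\dagger\Xi T_UQ\big).
\end{equation}
For $Y\in\mathcal H_0$ write $Y_{mm'}=P_mYP_{m'}$. Since $\sum_j|\omega^{jm}-\omega^{jm'}|^2=2k$ for $m\ne m'$,
\[
\bb{Y}\Xi\kk{Y}=\frac1{d^2}\sum_{j=1}^{k-1}\sum_a\big|\tr\big(F_a[U_P^j,Y^\dagger]\big)\big|^2
=\frac{2k}{d^2}\sum_{m\ne m'}\tr Y_{mm'}^\dagger Y_{mm'} .
\]
The off-diagonal blocks are orthogonal to the range of $Q$, so $\Xi\le(2k/d)Q^\perp$. Also, by Eq.~(\ref{iso}),
\[
\E\|QT_UQ^\perp\|^2=\|T\|^2/\Lambda-\E\|f\|^2=\E\|Q^\perp T_UQ\|^2 .
\]
Equations (\ref{poinc}) and (\ref{grad}) now give $2d\,\E\|f\|^2\le(8k/d)\,\E\|Q^\perp T_UQ\|^2$, which is the claim. \hfill$\square$

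\medskip\noindent\textbf{Lemma 2.} $\Omega\le G$.

\medskip\noindent\emph{Proof.} Both operators commute with $|0\rangle\langle0|_R$ and vanish on vectors whose $A$ part is $|\Phi\rangle$. On the block $|0\rangle_R\otimes\mathcal H_0$, we have $G=0$ and $\Omega=[1-\mu(\Lambda-1)]/\Lambda$. This is negative because $\mu(\Lambda-1)\ge4(1-k/d^2)\ge2$.

A vector in the remaining block is $\sum_{g,g'\ne0}T_{g'g}|g\rangle\kk{W_{g'}}$ for an operator $T$ on $\mathcal H_0$. Write $T=\tau1+T_0$ with $\tr T_0=0$. The expectation of $G$ is $|\tr T|^2/D=D|\tau|^2$. That of $\Omega$ is
\[
\Lambda\,\E\big[\|Q_PTQ_P\|^2-\mu\|Q_P^\perp TQ_P\|^2\big]
=D|\tau|^2+\Lambda\,\E\big[\|Q_PT_0Q_P\|^2-\mu\|Q_P^\perp T_0Q_P\|^2\big],
\]
where the cross term vanishes because $\E\tr(Q_PT_0)=0$. By Lemma 1 the last average is at most zero. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 3.} Call a key round \emph{idle} if $R$ is in $|0\rangle$, and \emph{active} otherwise. This flag commutes with the POVM (\ref{povm}), so we may measure it and give it to Eve. The projector $G$ splits the active subspace into a \emph{good} part, its range, and a \emph{bad} part.

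\emph{Few rounds are bad.} Suppose for the moment that each key round is measured to be idle, good or bad. Measuring $R$ in the basis $|g\rangle$ turns $\mathcal V$ into a unitary $W_g$ chosen with probability $q_g$, whatever its input. So under every attack the flags are independent, and each is active with probability $\theta$. By Hoeffding's inequality, the number $n_a$ of active key rounds exceeds $n(\theta+\nu)$ with probability at most $e^{-2n\nu^2}\le e^{-t\nu^2/8}$.

Now measure the blocks one after another. Let $\xi_b$ be the test score of block $b$ minus the fraction of its $L$ key rounds that are good. Given the earlier blocks, block $b$ is in some state $\sigma$, and its test position is uniform. The conditional mean of $\xi_b$ is therefore
\[
\frac1{L+1}\sum_{i=1}^{L+1}\tr\sigma(\Omega_i-G_i)\le0,
\]
by Lemma 2. Since $\xi_b$ lies in an interval of length $2+\mu\le4$, the Azuma--Hoeffding inequality gives $\Pr[\sum_b\xi_b\ge t\nu]\le e^{-t\nu^2/8}$. Outside this event, passing step 4 implies at least $n(w-\nu)$ good rounds. Thus, with probability at most $\varepsilon_0=2e^{-t\nu^2/8}$, step 4 is passed while either $n_a>n(\theta+\nu)$ or more than $n\beta$ rounds are bad.

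\emph{The entropy of $X$.} Return to the experiment in which only the flags are measured. Let $c$ collect the test positions, settings and outcomes, and the flags. For each $c$ that passes step 4, let $|\psi_c\rangle$ be the unnormalized state of the key rounds and $E$, where we give Eve a purification. For a set $B$ of active rounds, let $\Pi_B$ project onto the subspace where exactly these rounds are bad. Put
\[
|\tilde\psi_c\rangle=\sum_{|B|\le n\beta}\Pi_B|\psi_c\rangle
\]
if $n_a\le n(\theta+\nu)$, and $|\tilde\psi_c\rangle=0$ otherwise. We have shown that $\sum_c\|\psi_c-\tilde\psi_c\|^2\le\varepsilon_0$. By the Cauchy--Schwarz inequality, replacing each $\psi_c$ by $\tilde\psi_c$ changes the accepted state by at most $\sqrt{\varepsilon_0}$ in trace distance.

The sum has at most $\mathcal B=2^{n(\theta+\nu)\bar h(\beta/(\theta+\nu))}$ terms, by the usual bound on binomial sums. Hence
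\[
|\tilde\psi_c\rangle\langle\tilde\psi_c|\le\mathcal B\sum_{|B|\le n\beta}\Pi_B|\psi_c\rangle\langle\psi_c|\Pi_B .
\]
In $\Pi_B|\psi_c\rangle$, every round outside $B$ has a tensor factor $|0\rangle_R$ or $|\Gamma\rangle_{RA}$. On either factor, each outcome of the key POVM has probability exactly $1/N$. For rounds in $B$ we use $M_P\le(\Lambda/N)1$. So, for every string $x$,
\[
\tr_{RA}\big[M_x|\tilde\psi_c\rangle\langle\tilde\psi_c|\big]\le\mathcal B\,N^{-n}\Lambda^{n\beta}\sigma_c=2^{-H}\sigma_c,
\qquad\sigma_c=\sum_B\tr_{RA}\big[\Pi_B|\psi_c\rangle\langle\psi_c|\Pi_B\big],
\]
where $M_x$ is the product of the $n$ POVM elements and $\sum_c\tr\sigma_c\le1$.

\emph{Extracting the key.} Keeping only the runs that pass step 5 decreases the left side. Publishing $s+v$ bits that depend on $X$ and on public seeds lowers $H$ by at most $s+v$. The leftover hash lemma \cite{TSSR} states that if a subnormalized state obeys $\rho_{XE}\le2^{-H'}1_X\otimes\sigma_E$ with $\tr\sigma_E\le1$, then a two-universal $\ell$-bit hash of $X$ is within $\frac12 2^{(\ell-H')/2}$ of uniform and independent of $E$ and the seed. Here this is at most $2^{-v-1}$. Undoing the replacement of $\psi_c$ costs $2\sqrt{\varepsilon_0}$. Unequal strings pass step 5 with probability at most $2^{-v}$. The three terms add up to less than $\varepsilon$. \hfill$\square$

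\section{Secure protocol in the noise}
Theorem 3 makes no assumption about the source of errors. Noise only affects how the parameters should be set. Suppose that the honest line acts identically and independently on all rounds. Let $\rho_x$ be the state of Alice's pair for key setting $x$. Write $I(X{:}A)$ and $S(X|A)=\log N-I(X{:}A)$ for the Holevo information and the conditional entropy of one round. Let $\bar w$ be the expected test score and $\beta_0=\theta-\bar w$. Lemma 2 gives $\beta_0\ge0$.

Choose $L=t$, $\nu=t^{-1/4}$, $v=\lceil\sqrt t\,\rceil$ and $w=\bar w-\nu$. Then $\varepsilon\to0$, and the honest line fails step 4 with probability at most $e^{-2t\nu^2/9}$. For every $\eta>0$, a message of $s=\lceil n(S(X|A)+\eta)\rceil$ bits lets Alice recover $X$ with vanishing error \cite{DevW}. The protocol therefore achieves every rate below
\begin{equation}\label{rate}
r=I(X{:}A)-\beta_0\log\Lambda-\theta\,\bar h(\beta_0/\theta).
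\end{equation}

Without noise, $\rho_x=J_P$ has entropy $\log k$, and $\bar w=\theta$. The average state has the eigenvalues $q_g$ of Eq.~(\ref{virt}), so its entropy is $\log k+\theta\log\Lambda$. Thus $r=I(X{:}A)=C$. The same ensemble achieves $C$ for messages, since the Holevo information is an achievable rate \cite{HSW}. This proves the achievability part of Theorem 1.

Next take depolarizing noise with round-trip visibility $V\ge1/2$, so that $\rho_x=VJ_P+(1-V)1/d^2$. Then $\beta_0\le(1-V)(\theta+\mu)$. The projector $Q_P$ has probability at least $V\theta$ in $\rho_x$. In the average state its probability, averaged over $P$, is at most $1/\Lambda$. Data processing and joint convexity of the relative entropy give $I(X{:}A)\ge V\theta\log\Lambda-1$. Moreover $\mu\log\Lambda\le4y\log(2/y)\le4$, where $y=k/d^2\le1/2$. Hence, for all $d$ and $k$,
\begin{equation}
r\ge(2V-1)\,C-4 .
\end{equation}
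Every $V>1/2$ thus gives a positive rate when $d$ is large. The factor $2V-1$ reflects an actual attack. With probability $1-V$, Eve can probe Bob with her own pair and give Alice a maximally mixed qudit. This produces the same $\rho_x$, with $I(X{:}A)\le VC$ and $I(X{:}E)=(1-V)C$.

For qubits, $\mu$ can be lowered to $2/3$. Here $Q_P$ projects onto a real Bloch axis $u$. For traceless $T$, the fourth moments of the sphere give $\E|u^{\mathsf T}Tu|^2\le2\|T\|^2/15$, while $\E\|Tu\|^2=\|T\|^2/3$. So Lemma 1 holds with $\mu=2/3$. The later proofs need only $\mu(\Lambda-1)\ge1$ and $\mu\le2$, which remain true. Bob can take the three Pauli axes as his key list and the six axes of an icosahedron as his test list. Then $\beta_0=7(1-V)/12$, and Eq.~(\ref{rate}) gives $r\approx0.79$ at $V=1$ and $r\approx0.19$ at $V=0.9$.

\section{The optimal rate}
In this section $n$ counts all of Bob's measurements. For the upper bounds we let Eve only listen, and denote the public transcript by $Z$.

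\medskip\noindent\emph{Proof of the converse in Theorem 1.} For each balanced $P$ there is a unitary $V_P$ with $U_P=V_PW_{g_0}V_P^\dagger$, where $W_{g_0}=\mathrm{diag}(\omega^0,\omega^1,\dots,\omega^{d-1})$ is a Weyl operator of order $k$. So $\mathcal N_P$ applies $V_PW_gV_P^\dagger$, with $g$ drawn from the uniform distribution $p$ on the subgroup generated by $g_0$.

Suppose that $g$ is drawn instead from the distribution $q$ of Eq.~(\ref{virt}). As $q$ is constant on $g\ne0$, the result is a depolarizing channel that does not depend on $P$. Call this the comparison experiment. For any adaptive protocol, the real and comparison experiments are the same stochastic map, applied to $(g_1,\dots,g_n)$ drawn from $p^n$ or from $q^n$. On the support of $p$, the ratio $p_g/q_g$ is $1$ for $g=0$ and $\Lambda$ otherwise, and $g\ne0$ has probability $\theta$. For every event $\mathcal T$ and every $\nu>0$, Hoeffding's inequality therefore gives
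\begin{equation}\label{change}
\Pr\nolimits_{\rm real}[\mathcal T]\le e^{-2n\nu^2}+\Lambda^{n(\theta+\nu)}\Pr\nolimits_{\rm comp}[\mathcal T].
\end{equation}

For a uniform $\ell$-bit message, let $\mathcal T$ be correct decoding. Then $\Pr_{\rm comp}[\mathcal T]=2^{-\ell}$, and the claim follows.

For keys, let the parties output arbitrary values when they abort. Let $\delta$ be the variational distance of $(K_A,K_B,Z)$ from a perfect $\ell$-bit key independent of $Z$. It is at most $\varepsilon$ plus the abort probability. In the comparison experiment the parties interact only through $Z$. So their keys are independent given $Z=z$, with some distributions $a(\cdot|z)$ and $b(\cdot|z)$. Following Ref.~\cite{TW}, take $\eta>0$ and
\[
\mathcal T=\Big\{(\kappa,\kappa,z):\sqrt{a(\kappa|z)\,b(\kappa|z)}\le2^{-\ell}/\eta\Big\}.
\]
Since $\sum_\kappa\sqrt{ab}\le1$, we have $\Pr_{\rm comp}[\mathcal T]\le2^{-\ell}/\eta$. For the same reason, at most $\eta2^\ell$ values of $\kappa$ are excluded for each $z$, so $\Pr_{\rm real}[\mathcal T]\ge1-\eta-\delta$. Inserting these bounds in Eq.~(\ref{change}) and optimizing $\eta$ gives
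\begin{equation}
1-\delta\le e^{-2n\nu^2}+2\cdot2^{-[\ell-n(\theta+\nu)\log\Lambda]/2}.
\end{equation}
If $\ell/n$ stays a fixed amount above $C$, a small $\nu$ makes this exponentially small. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 2.} For the lower bound, take $k=\lceil2\ln d\rceil$ and $d'=k\lfloor d/k\rfloor$. Run the protocol in a $d'$-dimensional subspace, with the projector on its complement as one extra, fixed outcome. Eve can simulate this measurement with one use of the $d'$-dimensional one. She first measures whether the qudit lies in the subspace, and if it does not, she keeps it and sends Bob a dummy. Security is therefore inherited, and Theorem 1 gives the rate
\[
\Big(1-\frac1k\Big)\log\frac{d'^2-1}{k-1}=2\log d-\log(2\ln d)-\log e+o(1).
\]

For the upper bound, let $Y$ be all of Bob's private randomness, including his message. Let $A'$ be the travelling qudit and $A$ the rest of Alice's systems. The quantity $I(Y{:}AA'|Z)$ starts at zero. By data processing and the chain rule, neither Alice's operations nor public messages increase it. By Fano's inequality and continuity of entropy, it must reach $(1-o(1))\ell-O(1)$ in either task. It suffices to bound its increase $\Delta$ in one measurement, for each fixed $Z=z$.

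Let $\rho_y$ and $\tau_y$ be the states of $AA'$ before and after the measurement, given $Y=y$. Let $\bar\rho$ and $\bar\tau$ be their averages. Since $\tau_y$ is a pinching of $\rho_y$, the entropy difference $S(\tau_y)-S(\rho_y)$ equals the relative entropy $S(\rho_y\|\tau_y)$. By joint convexity,
\begin{equation}\label{inc}
\Delta=S(\bar\tau)-S(\bar\rho)-\E\,S(\rho_y\|\tau_y)\le S(\bar\tau)-S(\bar\rho)-S(\bar\rho\|\bar\tau).
\end{equation}
Write the trace distance of $\bar\rho$ and $\bar\tau$ as $1-x$. Then $x>0$, because their relative entropy is finite.

Berta, Lami and Tomamichel \cite[Theorem 1 and Remark 2]{BLT} proved that $S(\rho\|\sigma)-S(\rho'\|\sigma)\le T\log M+h(T)$ whenever $\rho\le M\sigma$ and $T$ is the trace distance of $\rho$ and $\rho'$. We apply this with $\sigma=\bar\rho_A\otimes1/d$, for which $\bar\rho\le d^2\sigma$. As $\bar\rho_A=\bar\tau_A$, it gives
\begin{equation}\label{cont}
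S(\bar\tau)-S(\bar\rho)\le2(1-x)\log d+h(x).
\end{equation}
If $x\ge1/2$, then $\Delta\le\log d+1$, which is below the claimed value for large $d$.

If $x<1/2$, the optimal test between $\bar\rho$ and $\bar\tau$ has an outcome with probability at least $1-x$ in $\bar\rho$ and at most $x$ in $\bar\tau$. By data processing,
\[
S(\bar\rho\|\bar\tau)\ge(1-x)\log(1/x)-h(x)\ge\log(1/x)-2h(x).
\]
Together with Eqs.~(\ref{inc}) and (\ref{cont}), this yields
\[
\Delta\le2\log d-\big[2x\log d+\log(1/x)\big]+3h(x).
\]
The bracket is smallest at $x=1/(2\ln d)$, where it equals $\log(2e\ln d)$. If $x\le(\ln d)^{-1/2}$, then $h(x)=o(1)$ uniformly. Otherwise the bracket is at least $2\sqrt{\ln d}$, which exceeds $\log(2e\ln d)+3$ for large $d$. In all cases $\Delta\le\log[d^2/(2e\ln d)]+o(1)$. \hfill$\square$

\section{Conclusion and outlook}
The choice of a measurement can serve as both the signal and the security check. On a noiseless line, secrecy against general attacks costs nothing in rate, and Bob needs no outcomes. The bases of the original scheme give no key by themselves, but a vanishing fraction of other settings makes their full rate secret. Measurements with about $2\ln d$ outcomes are asymptotically optimal and nearly double that rate.

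The proof assumes that Bob's input is a qudit and that his apparatus leaks neither settings nor outcomes. Alice stores her pairs until the announcements, and a lost qudit counts as noise. It remains open how short a test list can be, what the exact key capacity is in noise, and what the capacity of all projective measurements is at each finite $d$.

\end{document}
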